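\documentclass[10pt]{article}
\usepackage{amsfonts,amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage{natbib,enumerate}
\usepackage[colorlinks,citecolor=blue]{hyperref}
\allowdisplaybreaks
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}{Corollary}[section]
\theoremstyle{definition}
\newtheorem{remark}{Remark}[section]
\newtheorem{assumption}{Assumption}[section]
\DeclareMathOperator{\var}{Var}
\DeclareMathOperator{\cov}{Cov}
\DeclareMathOperator{\bin}{Bin}
\DeclareMathOperator{\kl}{KL}

\begin{document}

\title{Asymptotically Exact Inference in Finely Stratified Experiments\\ without Close Matches}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
This paper studies inference on the population average treatment effect in finely stratified experiments when nothing is known about the quality of the strata. Existing exact methods require units in the same stratum to have nearly identical covariates, which is implausible with more than a few covariates. We show that this requirement can be removed if the covariates, but not the outcomes, of further units from the population are observed. By rerunning the stratification algorithm with some of these auxiliary units, we construct a consistent variance estimator and an asymptotically exact confidence interval. When the sampling fraction tends to zero, the result holds for every stratification algorithm and every covariate distribution, in any dimension and without smoothness. The experiment itself is unchanged. For matched pairs formed by a sufficiently stable algorithm, the number of auxiliary units can be a vanishing fraction of the sample size. Finally, we show that auxiliary units cannot be dispensed with. Without them, there is a matching algorithm for which no valid interval has the length dictated by the true variance, and under optimal Euclidean matching the variance cannot be estimated at any polynomial rate.
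\end{abstract}

\section{Introduction}

This paper studies inference on the population average treatment effect in finely stratified experiments with arbitrary strata. The word ``population'' signals that the $n$ experimental units are a random sample, from a finite population or from a distribution, and that the target is the average effect there. An experiment is ``finely stratified'' when an algorithm uses covariates to divide the sample into strata of a fixed size $k$, and $\ell$ units of each stratum are then treated at random. Matched pairs correspond to $k=2$. By ``arbitrary'' we mean that nothing is assumed about the algorithm, the distribution or dimension of the covariates, or the way outcomes depend on them.

Asymptotically exact inference in such experiments was developed by \citet{brs} and extended by, among others, \citet{tuples} and \citet{cyt24}. These results require the covariates within a stratum to become close as $n$ grows. With $d$ continuous covariates, distances typically shrink like $n^{-1/d}$. \citet{cyt26} shows that the efficiency guarantees based on closeness cease to hold uniformly once $d$ is of order $\log n$, and describes a major experiment that matched 3,000 participants on several dozen covariates. \citet{source,laplacian} show that closeness is unnecessary for conservative inference on the average effect \emph{in the sample}. The first of these papers ends by observing that inference on the population effect appears to need it. We show what can take its place.

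As motivation, we first reduce the problem to estimating the average product of the treatment effects of two units in the same stratum. When $\min\{\ell,k-\ell\}=1$, none of these products has an unbiased estimator. Existing methods substitute a proxy, and under optimal Euclidean matching their coverage can tend to zero.

We then propose a different estimator. It uses the covariates of auxiliary units, such as the members of the sampling frame who were not drawn. We keep part of the sample, replace the rest, and run the algorithm again. Experimental units that share a stratum in a rerun, but did not in the experiment, were treated independently, so the product of their effects can be estimated. The key fact is that there are always enough such pairs: random sampling prevents any algorithm from making more than a small fraction of its matches nearly certain. Our main result, Theorem \ref{thm:main}, gives a consistent variance estimator and an asymptotically exact interval for every algorithm when the sampling fraction tends to zero. Outcomes need only satisfy a fourth-moment bound and a non-degeneracy condition.

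We next ask how many auxiliary units are needed. For matched pairs and a sufficiently stable algorithm, any number much larger than $n/\log n$ suffices (Theorem \ref{thm:few}). With none, no general result is possible (Theorem \ref{thm:impossible}). Even for optimal Euclidean matching on $O(\log n)$ binary covariates, the worst-case error of every variance estimator is then at least of order $(\log n)^{-2}$, whereas ours converges at a polynomial rate given a large frame (Theorem \ref{thm:log}).

Variance estimation for matched pairs has been studied by \citet{imai}, \citet{ai}, \citet{fogarty} and \citet{pm}. These papers hold the sample or the covariates fixed, or sample whole strata, so they do not face the dependence created by matching after sampling. Several of our tools come from elsewhere. The weighting follows \citet{ht}, with simulated probabilities as in \citet{fattorini}. \citet{syz} rerun a covariate-adaptive design on bootstrap samples. Conditioning on a few random coordinates to remove correlations is the ``pinning'' idea of \citet{montanari} and \citet{rt}. Our uses of Chebyshev polynomials and moment matching follow work on unseen species \citep{wy}, and one lower bound uses secret sharing \citep{shamir}. To our knowledge, no earlier result gives exact population inference for unrestricted fine stratification.

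Section \ref{sec:setup} gives the setup. Section \ref{sec:main} presents the estimator and the positive results, and Section \ref{sec:lower} the lower bounds. Section \ref{sec:practice} discusses practice and what remains open. Proofs are in the appendix.

\section{Setup and Notation}\label{sec:setup}

A population consists of $N$ units. Unit $i$ has potential outcomes $Y_i(1),Y_i(0)\in\mathbf R$ and covariates $X_i$ in an arbitrary standard Borel space. Write $W_i:=(Y_i(1),Y_i(0),X_i)$ and $W^{(N)}:=(W_i:1\le i\le N)$. The population may be fixed or random. The leading random case is the \emph{i.i.d.\ model}, in which the $W_i$ are independent draws from a distribution $Q$. The integers $1\le\ell<k$ are fixed, and $\eta:=\ell/k$.

\begin{assumption}\label{ass:design}
The sample $S$ is a uniformly random set of $n=mk$ units, independent of $W^{(N)}$. A known, possibly randomized, algorithm receives their covariates in random order and returns a partition $\Lambda_n=\{\lambda_1,\dots,\lambda_m\}$ of $S$ into strata of size $k$. Given $(W^{(N)},S,\Lambda_n)$, a uniformly random set of $\ell$ units is treated in each stratum, independently across strata.
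\end{assumption}

We observe $\Lambda_n$ and, for $i\in S$, the treatment $D_i$ and outcome $Y_i:=Y_i(D_i)$. We also observe $X_i$ for all $N$ units. The $N-n$ units outside $S$ are called \emph{auxiliary}. No randomization used in the analysis depends on treatments or outcomes.

\begin{assumption}\label{ass:moment}
$E\big[\frac1N\sum_{1\le i\le N}(Y_i(1)^4+Y_i(0)^4)\big]\le M$ for a constant $M$.
\end{assumption}

Throughout, $C$ denotes constants depending only on $k$ and $M$, and $n\ge C$. The population, the covariate space and the algorithm may all change with $n$. Our limit theorems are therefore uniform over these objects.

Let $\tau_i:=Y_i(1)-Y_i(0)$. The parameter of interest is $\Delta_N:=\frac1N\sum_i\tau_i$ or, in the i.i.d.\ model, $\Delta(Q):=E_Q[\tau_i]$. Define
\[
\psi_i:=Y_i\Big(\frac{D_i}{\eta}-\frac{1-D_i}{1-\eta}\Big)=\tau_i+(D_i-\eta)R_i~,\qquad R_i:=\frac{Y_i(1)}{\eta}+\frac{Y_i(0)}{1-\eta}~.
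\]
The difference in means is $\hat\Delta_n:=\frac1n\sum_{i\in S}\psi_i$, and its version in stratum $j$ is $\hat\Delta_{j,n}:=\frac1k\sum_{i\in\lambda_j}\psi_i$. Write $i\sim j$ if $i$ and $j$ are distinct units in the same stratum. There are $q:=n(k-1)$ such ordered pairs, and for a function $h$ we put
\[
\Lambda_n(h):=\frac1q\sum_{i\sim j}h(W_i,W_j)~.
\]
The variance that we seek to estimate is
\[
V_n:=v_N+\sigma_n^2~,\qquad v_N:=\frac1N\sum_{1\le i\le N}(\tau_i-\Delta_N)^2~,
\]
where, by the usual formula for sampling without replacement,
\begin{equation}\label{eq:sigma}
\sigma_n^2:=n\var[\hat\Delta_n\mid W^{(N)},S,\Lambda_n]=\frac{\eta(1-\eta)}{2q}\sum_{i\sim j}(R_i-R_j)^2~.
\end{equation}
The term $v_N$ is due to sampling and $\sigma_n^2$ to assignment. By the law of total variance, $n\var[\hat\Delta_n]$ equals $E[V_n]+O(n/N)$ for a fixed population and $E[V_n]+O(1/N)$ in the i.i.d.\ model. For confidence intervals we need non-degeneracy.

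\begin{assumption}\label{ass:nondeg}
$P\{V_n\ge c\}\to1$ for some $c>0$.
\end{assumption}

In the i.i.d.\ model, Chebyshev's inequality shows that this holds for every algorithm if $\var_Q[\tau_i]+E_Q[\var_Q[R_i|X_i]]$ is bounded away from zero.

\section{Main Results}\label{sec:main}

Section \ref{sec:motive} isolates the part of $V_n$ that is hard to estimate, and Section \ref{sec:est} introduces an estimator of it. Section \ref{sec:every} gives exact inference for every algorithm. Section \ref{sec:few} treats matched pairs with few auxiliary units.

\subsection{Motivating Result}\label{sec:motive}

Let $z$ be the $1-\alpha/2$ quantile of the standard normal distribution, and define
\[
\hat s_n^2:=\frac1m\sum_{1\le j\le m}\hat\Delta_{j,n}^2~,\qquad \theta_n:=\frac1q\sum_{i\sim j}\tau_i\tau_j~.
\]

\begin{theorem}\label{thm:motive}
Suppose Assumptions \ref{ass:design}--\ref{ass:moment} hold.
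\begin{enumerate}[\rm (a)]
\item $E\big|k\hat s_n^2-\hat\Delta_n^2-(k-1)\theta_n-V_n\big|\le Cn^{-1/2}$.
\item Let $k=2$ and let the pairs minimize total Euclidean distance. There are distributions $Q_n$, with bounded outcomes and $\var_{Q_n}[\tau_i]=1$, such that $[\hat\Delta_n\pm z(\tilde V_n/n)^{1/2}]$ covers $\Delta(Q_n)$ with probability tending to zero whenever $0\le\tilde V_n\le4\hat s_n^2$.
\end{enumerate}
\end{theorem}

By (a), estimating $V_n$ is equivalent to estimating $\theta_n$. If $\min\{\ell,k-\ell\}\ge2$, this can be done within strata. If $\ell=1$, however, $\tau_i\tau_j$ involves $Y_i(1)Y_j(1)$, which is never observed when $i\sim j$.

The paired $t$-test in effect replaces $\theta_n$ with $\hat\Delta_n^2$. The adjusted $t$-test of \citet{brs} replaces it with the average product of $\hat\Delta_{j,n}$ over adjacent strata, which is justified when those strata are close. Both variance estimators are at most $4\hat s_n^2$. Part (b) thus shows that without closeness neither test need even be conservative.

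\subsection{A Variance Estimator Based on Reruns}\label{sec:est}

List the sample in a new, uniformly random order $I_1,\dots,I_n$, and keep the units $G:=\{I_1,\dots,I_g\}$, where $n/3\le g<n$. A \emph{rerun} is a stratification of $G$ together with $n-g$ other units. Consider $B$ reruns, and call the actual stratification run $0$. For distinct $i,j\in G$, let $A^b_{ij}$ indicate that $i$ and $j$ share a stratum in run $b$. The reruns will be constructed to satisfy the following condition.

\begin{assumption}\label{ass:rerun}
There are $\sigma$-fields $\mathcal Z\subset\mathcal F$ such that $G$ and $(W_i:i\in G)$ are $\mathcal F$-measurable and $A^0,\dots,A^B$ are i.i.d.\ given $\mathcal F$.
\end{assumption}

Let $p_{ij}:=E[A^0_{ij}|\mathcal F]$. The pair $(i,j)$ enters $\theta_n$ with probability $p_{ij}$. With probability $1-p_{ij}$ its units are in different strata, and then $\psi_i\psi_j$ is unbiased for $\tau_i\tau_j$. This suggests giving separated pairs the weight $p_{ij}/(1-p_{ij})$.

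To approximate this weight, choose a polynomial $r:[0,1]\to[0,1]$ of degree at most $B$ with $r(1)=1$. There is a unique function $\varphi$ on $\{0,\dots,B\}$ such that
\begin{equation}\label{eq:phi}
(1-p)\,E[\varphi(\bin(B,p))]=p\,(1-r(p))\quad\text{for all }p\in[0,1]~,
\end{equation}
and it satisfies $\varphi(0)=0$. The simplest choice is $r(p)=p^B$, which gives $\varphi(u)=u/(B+1-u)$. With $q_G:=g(g-1)(k-1)/(n-1)$, our estimators are
\begin{equation}\label{eq:est}
\hat\theta_n:=\frac1{q_G}\sum_{i\ne j\in G}(1-A^0_{ij})\,\varphi\Big(\sum_{1\le b\le B}A^b_{ij}\Big)\psi_i\psi_j~,\qquad
\hat V_n:=k\hat s_n^2-\hat\Delta_n^2-(k-1)\hat\theta_n~.
\end{equation}
Under a square root, $\hat V_n$ is understood as $\max\{\hat V_n,1/n\}$.

Two quantities govern the error. Let $O_n:=\frac1q\sum_{i\ne j\in G}A^0_{ij}A^1_{ij}$ be the overlap of two runs, and define
\[
\beta_n:=\frac1{q_G}E\Big[\sum_{i\ne j\in G}p_{ij}\,r(p_{ij})\Big]~,\qquad
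\rho_n:=\sup_{|h|\le1}E\big[\var[\Lambda_n(h)|\mathcal Z]\big]+E\big[\var[O_n|\mathcal F]\big]~,
\]
where the supremum is over nonrandom measurable functions. The first measures the share of matches that are nearly certain. The second measures the instability of the algorithm. It does not measure match quality; for example, it tends to zero when strata are formed completely at random.

\begin{theorem}\label{thm:error}
Suppose Assumptions \ref{ass:design}, \ref{ass:moment} and \ref{ass:rerun} hold, and let $\bar\varphi:=\max\{1,\max_u|\varphi(u)|\}$. Then
\begin{enumerate}[\rm (a)]
\item $|E[\hat V_n]-E[V_n]|\le C(\beta_n^{1/2}+n^{-1/2})$.
\item $E|\hat V_n-V_n|\le C\{\beta_n^{1/2}+B\bar\varphi\,(\rho_n+1/n)^{1/8}\}$.
\end{enumerate}
\end{theorem}

\subsection{Exact Inference for Every Stratification Algorithm}\label{sec:every}

An arbitrary algorithm raises two difficulties. It may switch between very different stratifications according to a global feature of the sample, so that $\rho_n$ does not vanish. That feature may also be related to the sampling error, so that $\sqrt n(\hat\Delta_n-\Delta_N)/V_n^{1/2}$ is not approximately normal. Steps 1 and 2 below deal with the first difficulty, and Step 3 with the second. All probabilities in these steps are conditional on the $N$ covariate values, and are therefore known.

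\begin{enumerate}
\item Fix $K\ge1$ and draw $J$ uniformly from $\{0,\dots,K-1\}$. Draw $J$ of the $q$ pairs $i\sim j$ uniformly with replacement, and let $Z$ be the resulting list. Then draw the order $I_1,\dots,I_n$ and set $g=\lfloor n/2\rfloor$.
\item Draw $B$ independent reruns from the conditional distribution of $(S,\Lambda_n)$ given $(Z,G)$. Compute $\hat V_n$ with $\varphi(u)=u/(B+1-u)$.
\item Let $\nu_t$ be the conditional distribution of $I_t$ given $(Z,I_1,\dots,I_{t-1})$. Let $u_t$ be uniform on the $N-t+1$ units not yet listed. Compute
\[
\tilde\Delta_n:=\frac1n\sum_{1\le t\le n}\omega_t\,\psi_{I_t}~,\qquad \omega_t:=\min\Big\{2,\frac{u_t(I_t)}{\nu_t(I_t)}\Big\}~.
\]
\end{enumerate}
Assumption \ref{ass:rerun} holds by construction, with $\mathcal Z=\sigma(W^{(N)},Z)$ and $\mathcal F=\sigma(W^{(N)},Z,G)$.

\begin{theorem}\label{thm:main}
Suppose Assumptions \ref{ass:design}--\ref{ass:moment} hold, $N\le n^2$, and $B^{32}\le K\le n^{1/4}$. The following hold for every stratification algorithm.
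\begin{enumerate}[\rm (a)]
\item $E|\hat V_n-V_n|\le C\{B^2K^{-1/16}+B^{-1/(4k)}+(n/N)^{1/2}\}$.
\item Suppose also that Assumption \ref{ass:nondeg} holds, $n/N\to0$, $B\to\infty$ and $B^{32}/K\to0$. Then
\[
P\Big\{\Delta_N\in\big[\tilde\Delta_n\pm z(\hat V_n/n)^{1/2}\big]\Big\}\to1-\alpha~.
\]
In the i.i.d.\ model, the same is true with $\Delta(Q)$ in place of $\Delta_N$.
\end{enumerate}
\end{theorem}

The interval has length $2z(V_n/n)^{1/2}(1+o_P(1))$, the same as the infeasible interval around $\hat\Delta_n$ that uses $V_n$. It therefore reflects whatever precision the stratification achieved. Taking $K$ and $B$ to be suitable powers of $n$ turns the bound in (a) into $C\{n^{-c}+(n/N)^{1/2}\}$ for some $c>0$ depending only on $k$. We have not tried to optimize the exponents. The condition $N\le n^2$ loses nothing: surplus auxiliary units can be discarded at random, which changes $\Delta_N$ and $v_N$ by $O_P(1/n)$.

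Inverse probability weighting normally needs an overlap assumption. To see why none is needed here, take $k=2$. Call a member of the population a sure partner of $i$ if, whenever it is sampled, it is nearly certain to be paired with $i$. If a random sample has an appreciable chance of containing one sure partner, it has an appreciable chance of containing two. They cannot both be paired with $i$, so sure partners must be rare. Lemma \ref{lem:overlap} makes this precise and shows that it survives conditioning on $Z$.

If $K=1$, then $Z$ is empty and every $\omega_t$ equals one. A rerun then simply completes $G$ with a random sample from the rest of the population. For stable algorithms this is enough.

\begin{corollary}\label{cor:simple}
Suppose Assumptions \ref{ass:design}--\ref{ass:nondeg} hold, $N\le n^2$, $n/N\to0$ and $K=1$. If $B\to\infty$ and $B^{16}(\rho_n+1/n)\to0$, then the conclusion of Theorem \ref{thm:main}(b) holds with $\tilde\Delta_n=\hat\Delta_n$.
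\end{corollary}

\begin{remark}\label{rem:compute}
With $K=1$, the procedure calls the algorithm $B$ times. In general $Z$ takes at most $N^{2K}$ values, so rejection sampling produces a rerun after at most $N^{2K}$ calls on average. By Bayes' rule, $u_t(I_t)/\nu_t(I_t)$ is the ratio of the probabilities of the realized $Z$ given $I_1,\dots,I_{t-1}$ and given $I_1,\dots,I_t$, and these can be simulated in the same way. The theorem lets $K$ grow arbitrarily slowly, but the general procedure is still expensive.
\end{remark}

\subsection{Matched Pairs with Few Auxiliary Units}\label{sec:few}

Now consider matched pairs in the i.i.d.\ model, with only $a:=N-n\le n$ auxiliary units. For $2\le B\le a$, put $f:=\lfloor a/B\rfloor$ and $g:=n-f$. Choose $B$ disjoint batches of $f$ auxiliary units, and let rerun $b$ stratify $G$ together with batch $b$. Assumption \ref{ass:rerun} holds with $\mathcal Z$ trivial and $\mathcal F$ generated by $G$ and $(W_i:i\in G)$.

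Since few units are replaced, many $p_{ij}$ may be within $O(f/n)$ of one. The polynomial $p^B$ is small only when $1-p\gg1/B$. We use instead
\begin{equation}\label{eq:fejer}
r(p):=\frac{1-\mathsf T_{B+1}(2p-1)}{2(B+1)^2(1-p)}~,
\end{equation}
where $\mathsf T_j(\cos x)=\cos jx$ is the Chebyshev polynomial. This $r$ is small as soon as $1-p\gg1/B^2$.

\begin{theorem}\label{thm:few}
In this setting, suppose Assumptions \ref{ass:design}--\ref{ass:moment} hold, and define $\hat V_n$ by \eqref{eq:phi}--\eqref{eq:fejer}.
\begin{enumerate}[\rm (a)]
\item For every matching algorithm, $|E[\hat V_n]-n\var[\hat\Delta_n]|\le C\,(n/(aB))^{1/4}$.
\item Suppose also that Assumption \ref{ass:nondeg} holds, $aB/n\to\infty$ and $7^B(\rho_n+1/n)^{1/8}\to0$. Then $E|\hat V_n-V_n|\to0$ and
\[
P\Big\{\Delta(Q)\in\big[\hat\Delta_n\pm z(\hat V_n/n)^{1/2}\big]\Big\}\to1-\alpha~.
\]
\end{enumerate}
\end{theorem}

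\begin{remark}
Suppose $\rho_n=O(n^{-c})$ for some $c>0$, uniformly in $g$. Then $B$ can be a small multiple of $\log n$, and any $a$ with $a\log n/n\to\infty$ suffices. By the Efron--Stein inequality, this is the case for a deterministic, order-invariant algorithm if redrawing one unit changes a number of pairs whose second moment is $O(n^{1-c})$, with $0<c\le1$.
\end{remark}

\section{Limits of Inference without Auxiliary Units}\label{sec:lower}

In this section $k=2$, the population is i.i.d., and $N=n$. Let $\mathcal Q$ be the set of distributions on the covariate space in question with $|Y_i(0)|,|Y_i(1)|\le1$ and $\var_Q[\tau_i]\ge1/8$. Assumptions \ref{ass:moment}--\ref{ass:nondeg} hold along every sequence in $\mathcal Q$. Procedures may be randomized and may use full knowledge of the algorithm.

\begin{theorem}\label{thm:impossible}
There is a sequence of finite covariate spaces and matching algorithms such that, for any $\alpha\in(0,1)$ and $\gamma<\sqrt2$, no sequence of intervals $\mathcal C_n$ satisfies both
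\[
\liminf_{n\to\infty}\inf_{Q\in\mathcal Q}P_Q\{\Delta(Q)\in\mathcal C_n\}\ge1-\alpha
\quad\text{and}\quad
\inf_{Q\in\mathcal Q}P_Q\big\{\mathrm{length}(\mathcal C_n)\le2\gamma z(V_n/n)^{1/2}\big\}\to1~.
\]
\end{theorem}

When $n/N\to0$, Theorem \ref{thm:main} achieves both properties for every algorithm and every $\gamma>1$. The algorithm in Theorem \ref{thm:impossible} is artificial. The next result concerns a standard one.

\begin{theorem}\label{thm:log}
Let $X_i\in\{0,1\}^d$ with $d=\lceil2\log_2n\rceil$, and let the pairs minimize total Euclidean distance. There is a constant $c>0$ such that
\[
\liminf_{n\to\infty}\ \inf_{\tilde V_n}\ \sup_{Q\in\mathcal Q}P_Q\big\{|\tilde V_n-V_n|\ge c(\log n)^{-2}\big\}\ge\frac12~,
\]
where the infimum is over all estimators.
\end{theorem}

In the same experiment with $N=n^2$, Theorem \ref{thm:main}(a) gives a polynomial rate. Covariates of units that never enter the experiment thus change the attainable rate from logarithmic, at best, to polynomial.

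\section{Recommendations for Empirical Practice}\label{sec:practice}

Researchers who match on many covariates and target a population effect should retain the stratification code and the covariates of the sampling frame. The estimator \eqref{eq:est} with $K=1$ then requires only rerunning that code. The variability of the overlap between reruns gives a partial check of stability that uses no outcomes. The auxiliary units must have been left out by random sampling; people who declined to participate will generally not qualify. If no frame will be available, strata with at least two treated and two control units allow $\theta_n$ to be estimated directly.

These recommendations rest on asymptotic theory, and we have not studied finite-sample performance. We do not claim that optimal matching is always stable. It is covered by Theorem \ref{thm:main} in any case, but a computationally cheap procedure with the same generality would be valuable. We also leave open the smallest number of auxiliary units that permits exact inference, and whether consistent estimation at some slow rate is possible under optimal matching with none.

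\appendix

\section{Proofs of Main Results}

Put $L_i:=|Y_i(1)|+|Y_i(0)|$. Then $|\tau_i|,|R_i|,|\psi_i|\le CL_i$ and $E[\frac1n\sum_{i\in S}L_i^4]\le C$. We use the following standard facts.
\begin{itemize}
\item (Efron--Stein.) The variance of a function of independent variables is at most the sum, over the variables, of its expected conditional variance given all the others.
\item For distributions $\nu$ and $u$, both $\sum_x(\sqrt{\nu(x)}-\sqrt{u(x)})^2$ and the squared total variation distance are at most $\kl(\nu\|u)$. If $u$ is a product measure, the divergences of the marginals on disjoint sets of coordinates sum to at most $\kl(\nu\|u)$. For this item and the previous one, see \citet{blm}.
\item If the conditional variances of a martingale difference array sum to $1+o_P(1)$ and its fourth moments sum to $o(1)$, its sum converges in distribution to $N(0,1)$ \citep[Corollary 3.1 and the remarks following it]{hh}.
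\end{itemize}

\subsection{Proof of Theorem \ref{thm:motive}}

(a) Given $(W^{(N)},S,\Lambda_n)$, the $\hat\Delta_{j,n}$ are independent with means $\frac1k\sum_{i\in\lambda_j}\tau_i$. Hence $k\hat s_n^2$ has conditional mean
\[
\sigma_n^2+\frac1n\sum_{i\in S}\tau_i^2+(k-1)\theta_n
\]
and conditional variance at most $Cn^{-2}\sum_{i\in S}L_i^4$. Both $\frac1n\sum_{i\in S}\tau_i^2-(v_N+\Delta_N^2)$ and $\hat\Delta_n-\Delta_N$ have second moment at most $C/n$. By the Cauchy--Schwarz inequality, $E|\hat\Delta_n^2-\Delta_N^2|\le Cn^{-1/2}$. The claim follows.

(b) Let $X_i$ be uniform on the $n^3\times n^3$ matrices that have a single row of ones, or a single column of ones, and zeros elsewhere. Put $\zeta_i=1$ for a row and $\zeta_i=-1$ for a column, and let $Y_i(1)=-Y_i(0)=\zeta_i/2$. Then $\Delta(Q_n)=0$ and $\psi_i=\tau_i=\zeta_i$, so $\sqrt n\hat\Delta_n\stackrel d\to N(0,1)$.

With probability tending to one, the sampled covariates are distinct. Their squared distances are then $2n^3-2$ between a row and a column, and $2n^3$ otherwise. An optimal matching therefore forms as many row--column pairs as possible. These have $\hat\Delta_{j,n}=0$, and the remaining $|\sum_{i\in S}\zeta_i|/2$ pairs have $|\hat\Delta_{j,n}|=1$. Thus $\hat s_n^2\stackrel P\to0$, and coverage tends to zero. \qed

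\subsection{Proof of Theorem \ref{thm:error}}

By Theorem \ref{thm:motive}(a), it suffices to prove both bounds for $\hat\theta_n-\theta_n$. Let $\bar\theta$ be $\hat\theta_n$ with each $\psi_i$ replaced by $\tau_i$, and put $\theta_G:=q_G^{-1}\sum_{i\ne j\in G}A^0_{ij}\tau_i\tau_j$. Only pairs in different strata enter $\hat\theta_n$, so $\bar\theta$ is its mean over the treatment assignment. Since $G$ is a uniform subset of $S$, the mean of $\theta_G$ given $(W^{(N)},S,\Lambda_n)$ is $\theta_n$. By \eqref{eq:phi},
\[
\delta:=E[\theta_G-\bar\theta\mid\mathcal F]=\frac1{q_G}\sum_{i\ne j\in G}p_{ij}r(p_{ij})\tau_i\tau_j~.
\]
The Cauchy--Schwarz inequality and $0\le r\le1$ give
\[
E|\delta|\le\beta_n^{1/2}\Big(\frac1{q_G}E\Big[\sum_{i\ne j\in G}A^0_{ij}\tau_i^2\tau_j^2\Big]\Big)^{1/2}\le C\beta_n^{1/2}~.
\]
This proves (a). For (b), write
\begin{equation}\label{eq:four}
\hat\theta_n-\theta_n+\delta=(\hat\theta_n-\bar\theta)+(\theta_G-\theta_n)-(\theta_G-E[\theta_G|\mathcal F])+(\bar\theta-E[\bar\theta|\mathcal F])~.
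\end{equation}

We first truncate. Because $\varphi(0)=0$, each of $\hat\theta_n,\bar\theta,\theta_G,\theta_n$ is a symmetric quadratic form with absolute row sums at most $CB\bar\varphi/n$. If $\max\{L_i,L_j\}>T$, then $L_iL_j\le(L_i^4+L_j^4)/T^2$. Setting to zero the outcomes of units with $L_i>T$ therefore changes the right side of \eqref{eq:four} by at most $CB\bar\varphi/T^2$ in $L^1$. We now bound its four terms when all $L_i\le T$.

Changing the assignment in one stratum changes $\hat\theta_n$ by at most $CB\bar\varphi T^2/n$. By Efron--Stein, the first term has second moment at most $CB^2\bar\varphi^2T^4/n$.

For disjoint pairs, the indicators of lying in $G$ have covariance $O(1/n)$, and each pair $i\sim j$ meets at most $C$ others. The second term thus has second moment at most $CT^4/n$. It follows for the third term that
\[
E[\var[\theta_G|\mathcal F]]\le E[(\theta_G-E[\theta_n|\mathcal Z])^2]\le CT^4(\rho_n+1/n)~.
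\]

For the fourth term, let $\Sigma$ be the covariance matrix of the vector $A^0$ given $\mathcal F$, and let $p=(p_{ij})$. Conditional independence of $A^0$ and $A^1$ gives
\begin{equation}\label{eq:frob}
q^2\var[O_n|\mathcal F]=\operatorname{tr}(\Sigma^2)+2p'\Sigma p\ge\|\Sigma\|_{\rm op}^2~.
\end{equation}
Fix all runs except run $b$. Since the entries of $A^b$ are binary,
\[
\bar\theta=\text{constant}+\frac1{q_G}\sum_{i\ne j\in G}A^b_{ij}(c_b+h_{ij})\tau_i\tau_j~,
\]
where $c_0=0$, $c_b=\varphi(1)$ for $b\ge1$, and $|h_{ij}|\le3\bar\varphi$. Moreover, $h_{ij}=0$ unless $i$ and $j$ share a stratum in one of the other $B$ runs. The vector $(h_{ij}\tau_i\tau_j)$ therefore has squared norm at most $9\bar\varphi^2T^4Bq$. By \eqref{eq:frob}, the variance of $\bar\theta$ given $\mathcal F$ and the other runs is at most
\[
2\bar\varphi^2\var[\theta_G|\mathcal F]+CB\bar\varphi^2T^4\var[O_n|\mathcal F]^{1/2}~.
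\]
Efron--Stein, applied to the $B+1$ runs given $\mathcal F$, yields $E[\var[\bar\theta|\mathcal F]]\le CB^2\bar\varphi^2T^4(\rho_n+1/n)^{1/2}$. Here we used $\rho_n\le2$.

Altogether, $E|\hat\theta_n-\theta_n+\delta|\le CB\bar\varphi\{T^{-2}+T^2(\rho_n+1/n)^{1/4}\}$. Take $T^2=(\rho_n+1/n)^{-1/8}$. \qed

\subsection{Proof of Theorem \ref{thm:main} and Corollary \ref{cor:simple}}

Put $H:=2K\log N+\log(N+1)$, so that $H\le Cn^{1/4}\log n$. In both results $B\le\sqrt n$ for large $n$, and hence $H/n\le C/B$. Note that $q_G^{-1}E[\sum p_{ij}]=1$, and that $p^B\le e^{-\epsilon B}$ for $p\le1-\epsilon$. Lemma \ref{lem:overlap} with $\epsilon=B^{-1/2}/(2k)$ therefore gives
\[
\beta_n\le C\{B^{-1/(2k)}+n/N\}~.
\]
Lemma \ref{lem:pin} gives $\rho_n\le3K^{-1/2}$. Since $\bar\varphi=B$, part (a) follows from Theorem \ref{thm:error}(b).

Under the conditions of either (b) or the corollary, $\rho_n\to0$, and Theorem \ref{thm:error}(b) gives $\hat V_n-V_n\stackrel P\to0$. Lemma \ref{lem:clt} and Assumption \ref{ass:nondeg} then give the coverage of $\Delta_N$. In the i.i.d.\ model, $\sqrt n(\Delta_N-\Delta(Q))=O_P((n/N)^{1/2})=o_P(1)$. \qed

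\subsection{Proof of Theorem \ref{thm:few}}

\emph{The weights.} With $2p-1=\cos x$, the polynomial \eqref{eq:fejer} equals $\sin^2((B+1)x/2)/\{(B+1)^2\sin^2(x/2)\}$. It has degree $B$ and satisfies
\begin{equation}\label{eq:rbound}
r(1)=1~,\qquad 0\le r(p)\le\min\Big\{1,\frac1{B^2(1-p)}\Big\}~.
\end{equation}
Let $\|\cdot\|_1$ denote the sum of the absolute coefficients of a polynomial in $p$. The roots of $\mathsf T_{B+1}(2p-1)$ are positive, so its coefficients alternate and its norm is $|\mathsf T_{B+1}(-3)|\le6^{B+1}$. If a polynomial of degree $j$ vanishes at one, dividing it by $1-p$ multiplies its norm by at most $j$. Hence $w(p):=p(1-r(p))/(1-p)=\sum_jw_jp^j$ has $\|w\|_1\le C6^B$. The solution of \eqref{eq:phi} is $\varphi(u)=\sum_jw_j\binom uj/\binom Bj$. Thus $\bar\varphi\le C6^B$ and $B\bar\varphi\le C7^B$.

\emph{The bias.} Relabel the units so that $I_t=t$, and condition on $W_1,\dots,W_{g-1}$. By symmetry, there is a single function $p(\cdot)$ with $P\{1\sim t\mid W_t\}=p(W_t)$ for $g\le t\le n$. In particular, $p_{1g}=p(W_g)$. For $\epsilon\le1/2$, let $\xi$ count the indices $t\in\{g,\dots,n\}$ with $p(W_t)\ge1-\epsilon$. It is binomial with $f+1\ge2$ trials. Let $\mu$ be its mean. Unit $1$ has only one partner, so $(1-\epsilon)\mu\le P\{\xi\ge1\}$. This implies $\mu\le2$, and then
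\[
(1-\epsilon)\mu\le1-\Big(1-\frac\mu{f+1}\Big)^{f+1}\le1-\Big(1-\frac\mu2\Big)^2=\mu-\frac{\mu^2}4~.
\]
So $\mu\le4\epsilon$, and unconditionally $P\{p_{1g}\ge1-\epsilon\}\le4\epsilon/f$. Using $E[p_{1g}]=1/(n-1)$ and \eqref{eq:rbound},
\[
\beta_n=(n-1)E[p_{1g}r(p_{1g})]\le\frac{4\epsilon n}f+\frac1{B^2\epsilon}~.
\]
Take $\epsilon=(f/n)^{1/2}/(2B)$. Since $f\ge a/(2B)$, we get $\beta_n\le C(n/(aB))^{1/2}$. As $aB\le n^2$, Theorem \ref{thm:error} now gives (a) and the first claim of (b).

\emph{Normality.} Write
\[
\sqrt n(\hat\Delta_n-\Delta(Q))=\frac1{\sqrt n}\sum_{1\le t\le n}(\tau_t-\Delta(Q))+\frac1{\sqrt n}\sum_{1\le j\le m}\sum_{i\in\lambda_j}(D_i-\eta)R_i~.
\]
Reveal the units one at a time, then $\Lambda_n$, and then the assignments stratum by stratum. The right side is a sum of martingale differences. Their conditional variances sum to $\var_Q[\tau_i]+\sigma_n^2=V_n+o_P(1)$, and their fourth moments sum to $O(1/n)$. Truncating \eqref{eq:sigma} as in the proof of Theorem \ref{thm:error} gives
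\begin{equation}\label{eq:sigconc}
E\big|\sigma_n^2-E[\sigma_n^2|\mathcal Z]\big|\le C\inf_{T>0}\{T^{-2}+T^2\rho_n^{1/2}\}\le C\rho_n^{1/4}~.
\end{equation}
Here $\mathcal Z$ is trivial and $\rho_n\to0$, so $V_n$ is within $o_P(1)$ of a nonrandom sequence. That sequence is eventually bounded away from zero by Assumption \ref{ass:nondeg}. The martingale central limit theorem completes the proof. \qed

\subsection{Proof of Theorem \ref{thm:impossible}}

We construct two priors on $Q$. Draw $p$ uniformly from $[1/4,3/4]$. Given $p$, draw independent Bernoulli$(p)$ variables $\zeta_x$ for the labels $x\in\{1,\dots,n^3\}$. For each set $T$ of $n$ labels, independently draw a perfect matching $M_T$ of $T$. Under prior $0$, it is uniform. Under prior $1$, it is uniform among the matchings in which at most one pair has unequal values of $\zeta$.

Identify the perfect matchings of $T$ with the elements of a cyclic group. Draw shares $(\xi_{x,T}:x\in T)$ uniformly from this group, subject to their sum being $M_T$. Let $Q$ pick a label $x$ uniformly and set
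\[
X=\big(x,(\xi_{x,T}:T\ni x)\big)~,\qquad Y(1)=\zeta_x~,\qquad Y(0)=0~.
\]
Under either prior, $Q\in\mathcal Q$ with probability tending to one, and $\Delta(Q)=p+O_P(n^{-3/2})$. If the sampled labels are distinct and form the set $T$, the algorithm adds their shares for $T$ and returns the resulting matching. Otherwise it acts arbitrarily. The latter event has probability at most $1/n$, and we condition on its complement.

For every $T'\ne T$, at least one share of $T'$ is unobserved. The observed shares of $T'$ are therefore uniform noise, independent of $p$, the $\zeta_x$ and $M_T$. The shares of $T$ are uniform given $M_T$. Let $U$ be the sum of the treated outcomes. By symmetry, given $U$, the labels, matching, treatments and observed outcomes are uniform over all possibilities. So the distribution of the data given $U$ depends on neither $p$ nor the prior.

Given $p$, $U$ is $\bin(m,p)$ under prior $0$. Under prior $1$, it is half of a $\bin(n,p)$ variable, rounded by a fair coin. Averaged over $p$, the probability that $\bin(n,p)$ equals $j$ is
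\[
\frac2{n+1}P\{\mathrm{Beta}(j+1,n-j+1)\in[1/4,3/4]\}~.
\]
This distribution is within $o(1)$ in total variation of the uniform distribution on the integers in $[n/4,3n/4]$. Under both priors, $U$ is therefore within $o(1)$ of uniform on the integers in $[m/4,3m/4]$. The two distributions of the data are thus at total variation distance $o(1)$.

Put $\hat p:=U/m$. Under prior $1$, $\sigma_n^2=O(1/n)$ and $V_n=\hat p(1-\hat p)+O(1/n)$. Suppose $\mathcal C_n$ satisfies the length condition, and fix $\gamma'\in(\gamma,\sqrt2)$. Then
\[
\mathrm{length}(\mathcal C_n)\le2\gamma'z\{\hat p(1-\hat p)/n\}^{1/2}
\]
with probability tending to one under prior $1$, and hence under prior $0$. Under prior $0$, the posterior of $p$ is $\mathrm{Beta}(U+1,m-U+1)$ restricted to $[1/4,3/4]$. This is within $o_P(1)$ in total variation of $N(\hat p,2\hat p(1-\hat p)/n)$. The average coverage of $\Delta(Q)$ under prior $0$ is therefore at most $P\{|N(0,1)|\le\gamma'z/\sqrt2\}+o(1)$. The limit is below $1-\alpha$, so the coverage condition fails. \qed

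\subsection{Proof of Theorem \ref{thm:log}}

\emph{Matching moments.} Let $b:=\lceil\log n\rceil$. Markov's inequality for polynomials states that $\|P'\|\le2b^2\|P\|$ if $P$ has degree at most $b$, where $\|\cdot\|$ is the supremum norm on $[0,1]$. Suppose $P(x)-x$ lies in the span of $x^2,\dots,x^{b-1}$. Then $P'(0)=1$, so $\|P\|\ge1/(2b^2)$. Since $P(0)=0$, also $|P|\le\|P\|/2$ on $[0,1/(4b^2)]$. The supremum is thus attained on $[1/(4b^2),1]$. By the Hahn--Banach and Riesz theorems, there is a signed measure $\varsigma$ on this interval, with total variation norm one, such that
\[
\int x\,d\varsigma\ge\frac1{2b^2}~,\qquad\int x^j\,d\varsigma=0\quad(2\le j\le b-1)~.
\]
Let $\chi:=d\varsigma/d|\varsigma|\in\{-1,1\}$. Let $\mu$ be a random variable with distribution $c_0x^{-1}e^x|\varsigma|(dx)$, where $c_0$ is the normalizing constant, and let $\Gamma$ be Poisson with mean $\mu$. Then $E[\chi(\mu)I\{\Gamma=s\}]=(c_0/s!)\int x^{s-1}d\varsigma$. Hence
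\begin{equation}\label{eq:match}
E[\chi(\mu)I\{\Gamma=2\}]\ge\frac{c_0}{4b^2}~,\qquad E[\chi(\mu)\mid\Gamma=s]=0\quad(3\le s\le b)~.
\end{equation}
Also $1/(4b^2)\le E[\mu]\le ec_0$.

\emph{Two priors.} Let $L:=\lceil n/(2E[\mu])\rceil$. Then $Lc_0\ge n/(2e)$ and $L+1\le2^d$ for large $n$. Choose distinct cells $0,\dots,L$ in $\{0,1\}^d$. Put $\mu_0:=n/2$, and let $\mu_1,\dots,\mu_L$ be independent copies of $\mu$. Under $Q$, cell $j$ has probability proportional to $\mu_j$.

Under hypothesis $\pm$, call a cell $j\ge1$ \emph{linked} if $\chi(\mu_j)=\pm1$. In a linked cell, $(Y(1),Y(0))$ is a single pair of signs, drawn uniformly and independently for that cell as part of the prior. In every other cell, each unit has its own independent uniform pair of signs.

Draw counts $\Gamma_j\sim\mathrm{Poisson}(\mu_j)$ independently. Conditional on $\sum_j\Gamma_j=n$ and on $Q$, the units, in random order, are an i.i.d.\ sample from $Q$. Conditioning on this total therefore defines two priors for our experiment. The sum $\sum_{j\ge1}\Gamma_j$ has mean $n/2+O(1)$ and variance $O(n)$. The variable $\Gamma_0$ has mass of order $n^{-1/2}$ at each integer within $O(\sqrt n)$ of $n/2$. So the conditioning event has probability at least a constant times $n^{-1/2}$, and events of probability $o(n^{-1/2})$ before conditioning are negligible.

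We discard three such events. The first is that $\Gamma_j>b$ for some $j\ge1$, which has probability at most $L/b!$. The second is $\sum_{j\ge1}\mu_j>n$, which has probability $O(1/n)$. Outside it, cell $0$ has probability at least $1/3$, so $Q\in\mathcal Q$. The third is that
\[
\Xi:=\frac2m\,\#\{j\ge1:\Gamma_j=2\}\,E[\chi(\mu)\mid\Gamma=2]
\]
is below $1/(4eb^2)$. By \eqref{eq:match}, $\Xi$ has mean at least $1/(2eb^2)$, and its variance is $O(1/n)$. This event therefore has probability $O(b^4/n)$.

\emph{The data do not distinguish the priors.} No vertex of the cube lies between two others. By the strict triangle inequality, an optimal matching forms exactly $\lfloor\Gamma_j/2\rfloor$ pairs inside cell $j$. The covariates, matching and treatments have the same distribution under both hypotheses, and given them the cells are independent. If $3\le\Gamma_j\le b$, cell $j$ is linked with probability $1/2$ under both hypotheses, by \eqref{eq:match}. If $\Gamma_j\le2$, the cell contains at most one treated and one control unit. Its observed outcomes are then independent uniform signs whether or not it is linked. The two distributions of the data are thus at total variation distance $o(1)$.

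\emph{The variances differ.} Condition on the covariates and the matching, with $\Gamma_j\le b$ for $j\ge1$. Then $V_n$ is a function of at most $n$ independent blocks of outcomes: the nonempty cells $j\ge1$ and the individual units of cell $0$. Each block can change it by at most $Cb/n$, so its conditional variance is $O(b^2/n)$. The conditional mean of $v_N$ is $2+O(b/n)$. By \eqref{eq:sigma}, that of $\sigma_n^2$ is
\[
2-\frac2m\sum_{j\ge1}\lfloor\Gamma_j/2\rfloor\,P\{j\text{ is linked}\mid\Gamma_j\}~.
\]
This differs between the hypotheses by $\Xi\ge1/(4eb^2)$. Under the two priors, $V_n$ is therefore within $o_P(b^{-2})$ of two functions of the data that are this far apart. No estimator can be within $1/(9eb^2)$ of both. The probabilities of an error of at least $1/(10eb^2)$ under the two priors thus sum to at least $1-o(1)$. \qed

\subsection{Auxiliary Results}

The following lemmas concern the construction in Section \ref{sec:every}, under Assumption \ref{ass:design}. Recall that $H=2K\log N+\log(N+1)$. Since $Z$ takes at most $N^{2K}$ values, its mutual information with any other variable, conditional or not, is at most $2K\log N$.

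\begin{lemma}\label{lem:overlap}
For every algorithm and $0<\epsilon<1/k$,
\[
\frac1{q_G}E\Big[\sum_{i\ne j\in G}p_{ij}I\{p_{ij}\ge1-\epsilon\}\Big]\le C\Big\{\epsilon^{1/k}+\Big(\frac Hn\Big)^{1/(2k)}+\frac nN\Big\}~.
\]
\end{lemma}

\begin{proof}
Condition on the population throughout. Let $G_0:=\{I_1,\dots,I_{g-1}\}$, $F:=S\setminus G_0$ and $\mathcal G:=\sigma(Z,G_0)$. The set $F$ has $f:=n-g+1\ge n/2$ elements. For $i\in G_0$ and $x\notin G_0$, put
\[
p(i,x):=P\{i\sim x\mid\mathcal G,\,x\in F\}~,
\]
with the value zero if $P\{x\in F|\mathcal G\}=0$. Given $(\mathcal G,S,\Lambda_n)$, the unit $I_g$ is uniform on $F$. Hence $p_{iI_g}=p(i,I_g)$.

Assign each $x$ with $\max_ip(i,x)\ge1-\epsilon$ to one maximizing $i$. This gives disjoint $\mathcal G$-measurable sets $E_i$, $i\in G_0$. Put $\xi_i:=|E_i\cap F|$. Since $I_1,\dots,I_g$ are exchangeable and $\sum_ip_{iI_g}\le k-1$, the left side of the lemma is at most
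\begin{equation}\label{eq:reduce}
\frac{g(k-1)}{q_G}P\Big\{I_g\in\bigcup_iE_i\Big\}\le\frac CnE\Big[\sum_{i\in G_0}\xi_i\Big]~.
\end{equation}
At most $k-1$ units share a stratum with $i$, so $(1-\epsilon)E[\xi_i|\mathcal G]\le E[\min\{\xi_i,k-1\}|\mathcal G]$. It follows that
\begin{equation}\label{eq:two}
E[\xi_i|\mathcal G]\le kP\{\xi_i\ge1|\mathcal G\}~,\qquad P\{\xi_i\ge k|\mathcal G\}\le\epsilon E[\xi_i|\mathcal G]\le k\epsilon~.
\end{equation}

We next show that most $\xi_i$ are nearly binomial. Let $F^\circ$ include each unit outside $G_0$ independently with probability $\pi:=f/(N-g+1)\le n/N$. The most likely size of $F^\circ$ is $f$, so this size has probability at least $1/(N+1)$. Given this size, $F^\circ$ is uniform, as is $F$ given $G_0$ alone. The expected divergence of the law of $F$ given $\mathcal G$ from the law of $F^\circ$ is therefore at most the mutual information of $F$ and $Z$ given $G_0$, plus $\log(N+1)$. This is at most $H$. Let $\delta_i$ be the total variation distance between the law of $\xi_i$ given $\mathcal G$ and $\bin(|E_i|,\pi)$. Since the $E_i$ are disjoint and $F^\circ$ has a product law, $E[\sum_i\delta_i^2]\le H$.

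Finally, a variable $\xi\sim\bin(h,\pi)$ satisfies
\begin{equation}\label{eq:binom}
P\{\xi\ge1\}\le k\pi+2kP\{\xi\ge k\}^{1/k}~.
\end{equation}
For $h<k$, this is the union bound. For $h\ge k$, the trials contain $k$ disjoint groups of size $\lfloor h/k\rfloor$ and are covered by $2k$ groups of that size. If $y$ is the probability that one group contains a success, then $P\{\xi\ge k\}\ge y^k$ and $P\{\xi\ge1\}\le2ky$.

Combining \eqref{eq:two} and \eqref{eq:binom} gives
\[
E[\xi_i|\mathcal G]\le k\{\delta_i+k\pi+2k(k\epsilon+\delta_i)^{1/k}\}\le C\{\epsilon^{1/k}+\delta_i^{1/k}+\pi\}~.
\]
Substitute this into \eqref{eq:reduce} and apply Jensen's inequality.
\end{proof}

\begin{lemma}\label{lem:pin}
For every algorithm, $\rho_n\le3K^{-1/2}$.
\end{lemma}

\begin{proof}
Condition on the population. Let $\mu$ be the uniform distribution on the $q$ pairs $i\sim j$, viewed as a vector indexed by pairs of population units, and write $\mu(h)$ for its inner product with $h$. Let $e_1,e_2,\dots$ be conditionally i.i.d.\ draws from $\mu$, with $Z=(e_1,\dots,e_J)$. Let $\mathcal A_0$ be either trivial or $\sigma(G)$. Put $\mathcal A_j:=\mathcal A_0\vee\sigma(e_1,\dots,e_j)$ and $\mu_j:=E[\mu|\mathcal A_j]$. For any $h$ with $|h|\le1$, we have $E[h(e_{j+1})|\mu,\mathcal A_j]=\mu(h)$. Therefore
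\begin{align}
\var[\mu(h)|\mathcal A_j]&=\cov[h(e_{j+1}),\mu(h)|\mathcal A_j]\nonumber\\
&=E[h(e_{j+1})(\mu_{j+1}-\mu_j)(h)\mid\mathcal A_j]\le E\big[|(\mu_{j+1}-\mu_j)(h)|\,\big|\,\mathcal A_j\big]~.\label{eq:pin}
\end{align}

Take $\mathcal A_0$ trivial. The martingale $\mu_j(h)$ is bounded by one, so its expected squared increments sum to at most one. Averaging \eqref{eq:pin} over $0\le j<K$ bounds the first part of $\rho_n$ by $K^{-1/2}$.

Now take $\mathcal A_0=\sigma(G)$. Extend $A^1$ by zero, so that $O_n=\mu(A^1)$ and $\|A^1\|_2\le q^{1/2}$. On $\{J=j\}$, Efron--Stein, the symmetry of the two runs and \eqref{eq:pin} give
\[
\var[O_n|\mathcal F]\le2E\big[\var[O_n|\mathcal F,A^1]\,\big|\,\mathcal F\big]\le2q^{1/2}E\big[\|\mu_{j+1}-\mu_j\|_2\,\big|\,\mathcal A_j\big]~.
\]
Since $\sum_jE\|\mu_{j+1}-\mu_j\|_2^2\le E\|\mu\|_2^2=1/q$, the second part of $\rho_n$ is at most $2K^{-1/2}$.
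\end{proof}

\begin{lemma}\label{lem:clt}
Suppose Assumptions \ref{ass:design}--\ref{ass:nondeg} hold, $n/N\to0$, $H=o(n^{1/3})$ and $\rho_n\to0$. Then $\sqrt n(\tilde\Delta_n-\Delta_N)/V_n^{1/2}\stackrel d\to N(0,1)$.
\end{lemma}

\begin{proof}
Let $\mathcal H_t:=\sigma(W^{(N)},Z,I_1,\dots,I_t)$, so that $\mathcal H_0=\mathcal Z$. Put $d_t:=\sum_x(\sqrt{u_t(x)}-\sqrt{\nu_t(x)})^2$. Without conditioning on $Z$, the conditional law of $I_t$ is $u_t$. The chain rule for mutual information therefore gives
\begin{equation}\label{eq:budget}
\sum_{1\le t\le n}E[d_t]\le\sum_{1\le t\le n}E[\kl(\nu_t\|u_t)]\le H~.
\end{equation}
For $u,\nu\ge0$ and $w=\min\{2,u/\nu\}$, with $w=2$ if $\nu=0$, considering the cases $u\le2\nu$ and $u>2\nu$ shows that
\begin{equation}\label{eq:elem}
\nu(w-1)^2\le6(\sqrt u-\sqrt\nu)^2~,\qquad 0\le u-\nu w\le12(\sqrt u-\sqrt\nu)^2~.
\end{equation}
In particular, $E[(\omega_t-1)^4]\le E[(\omega_t-1)^2]\le6E[d_t]$. Write $u_t(\tau)$ for $\sum_xu_t(x)\tau_x$, and similarly for other averages. Note that $E[u_t(L^4)]=E[\nu_t(L^4)]=E[L_{I_t}^4]\le C$.

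\emph{Drift.} Let $m_t:=E[\omega_t\tau_{I_t}|\mathcal H_{t-1}]$. By \eqref{eq:elem} and H\"older's inequality,
\[
|m_t-u_t(\tau)|\le(12d_t)^{3/4}u_t(\tau^4)^{1/4}~.
\]
Also $u_t(\tau)-\Delta_N=-(N-t+1)^{-1}\sum_{s<t}(\tau_{I_s}-\Delta_N)$, whose expected absolute value is at most $C\sqrt n/(N-n)$. By \eqref{eq:budget}, H\"older's inequality and Jensen's inequality,
\begin{equation}\label{eq:drift}
\frac1{\sqrt n}\sum_{1\le t\le n}E|m_t-\Delta_N|\le C\Big\{\frac{H^{3/4}}{n^{1/4}}+\frac n{N-n}\Big\}\to0~.
\end{equation}
Given everything but the treatments, $n^{-1/2}\sum_t(\omega_t-1)(D_{I_t}-\eta)R_{I_t}$ has mean zero and variance at most $\frac Cn\sum_t(\omega_t-1)^2R_{I_t}^2$. The expectation of this bound is at most $C(H/n)^{1/2}\to0$. Hence
\begin{equation}\label{eq:mart}
\sqrt n(\tilde\Delta_n-\Delta_N)=\frac1{\sqrt n}\sum_{1\le t\le n}(\omega_t\tau_{I_t}-m_t)+\frac1{\sqrt n}\sum_{1\le j\le m}\sum_{i\in\lambda_j}(D_i-\eta)R_i+o_P(1)~.
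\end{equation}

\emph{Variance.} Extend the filtration $\mathcal H_0,\dots,\mathcal H_n$ by revealing $\Lambda_n$ and then the assignments, stratum by stratum. The terms in \eqref{eq:mart} are martingale differences whose fourth moments sum to $O(1/n)$. The conditional variances in the second sum add to $\sigma_n^2$. Those in the first add to $\frac1n\sum_t(E[\omega_t^2\tau_{I_t}^2|\mathcal H_{t-1}]-m_t^2)$. Using the Cauchy--Schwarz inequality and $\sum_x|u_t(x)-\nu_t(x)|\le2d_t^{1/2}$, we have
\begin{gather*}
E|(\omega_t^2-1)\tau_{I_t}^2|\le CE[d_t]^{1/2}~,\qquad E|\nu_t(\tau^2)-u_t(\tau^2)|\le CE[d_t]^{1/4}~,\\
E|u_t(\tau^2)-v_N-\Delta_N^2|\le C\sqrt n/(N-n)~.
\end{gather*}
Moreover, $\frac1n\sum_tE|m_t^2-\Delta_N^2|\to0$, by \eqref{eq:drift} and the bounded fourth moments of $m_t$ and $\Delta_N$. By \eqref{eq:budget}, all the conditional variances in \eqref{eq:mart} therefore sum to $V_n+o_P(1)$.

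The bound \eqref{eq:sigconc} uses only the definition of $\rho_n$ and Assumption \ref{ass:moment}, so it applies here too. It shows that the $\mathcal H_0$-measurable variable $V_n^*:=\max\{c/2,\,v_N+E[\sigma_n^2|\mathcal Z]\}$ satisfies $V_n/V_n^*\stackrel P\to1$. Dividing the terms of \eqref{eq:mart} by $(V_n^*)^{1/2}$ preserves the martingale property, and the martingale central limit theorem gives the result.
\end{proof}

\end{document}
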